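\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}

\title{Wave breaking in the 2-component model of blood flow with an arbitrary tube law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study wave breaking in the inviscid model of blood flow for every $C^2$ tube law with positive derivative, and for data of any size. We determine exactly the laws for which breaking is decided by the signs of the initial slopes of the Riemann invariants, and those for which every localised pulse breaks. For every law, a spatially periodic wave either breaks or is periodic in time in a moving frame. Unless the system is linearly degenerate on an interval, the second alternative requires the nonlinearity to change sign twice. An explicit standing wave shows that two changes of sign can be enough.
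\end{abstract}

\section{Introduction}
A basic question about any nonlinear model of waves in a fluid is which smooth profiles stay smooth and which ones break. It has been studied intensively for the Camassa-Holm equation \cite{CH93,CE98} and for its two-component extension \cite{OR96,CI08}. Dispersionless relatives of these equations describe flow in elastic vessels, where breaking corresponds to the steepening of the pulse \cite{CK03}. For the axial velocity $u$ and the cross-section $A$ of the vessel, the model is
\begin{equation}\label{model}
u_t+uu_x+P(A)_x=0,\qquad A_t+(uA)_x=0 ,
\end{equation}
where the \emph{tube law} $P$ is the pressure divided by the density of the blood.

Lyons \cite{Ly12} treated the law $P=A^2/2$, for which (\ref{model}) splits into two Burgers equations for $u\pm A$. He found that a wave breaks when one of the slopes $u_0'\pm A_0'$ is negative somewhere, and is global otherwise. For a general law the two families of waves interact. The nonlinearity is then governed by
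\begin{equation}\label{Z}
Z(A)=\sqrt{A^3P'(A)} .
\end{equation}
Indeed, in Lagrangian coordinates (\ref{model}) is the $p$-system $v_t=u_x$, $u_t+p(v)_x=0$, with $v=1/A$ and $p'(v)=-Z^2$. Genuine nonlinearity means $Z'\neq0$, and $p$ is strictly convex precisely when $Z$ is strictly increasing.

In the genuinely nonlinear case the theory goes back to Lax \cite{Lax64}. With large data the obstacle is that $A$ may tend to zero as $t\to\infty$. Chen, Pan and Zhu \cite{CPZ17} overcame it for $p=Kv^{-\gamma}$, $\gamma>1$, by means of a time-dependent lower bound on the density. They proved that the solution is global if and only if both Riemann invariants are initially nondecreasing. Vacuum at infinity was admitted in \cite{CCZ21}. More general convex pressures have been treated under additional structural conditions, see the preprint version of \cite{CPZ17} and also \cite{Zh15}.

When $Z'$ has zeros, an early breakdown result for boundary value problems is \cite{MM67}. Klainerman and Majda \cite{KM80} proved that periodic waves of small amplitude break; see \cite{CD97,Ma00} for related work on systems. Small decaying data are studied in \cite{LZK97} and recently in \cite{SY26}. In the opposite direction, shock-free time-periodic solutions were constructed for specially chosen stress laws in \cite{Gr75,GR91,GP93,Pe99}. The results below require no smallness, no condition on third derivatives of the law, and no condition on its behaviour as $A\to0$ or $A\to\infty$.

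In Section 2 we write the model in characteristic coordinates and derive an integral identity. In Section 3 we show that the criterion of \cite{Ly12,CPZ17} holds for all data if and only if $Z$ is strictly increasing (Theorem \ref{T1}). The reason is that a compressive characteristic is kept away from vacuum by its neighbours, so that no lower bound on the density is needed. Section 4 concerns arbitrary laws. We characterise the laws for which all localised pulses break (Theorem \ref{T2}). We then prove our principal result (Theorem \ref{T3}): a periodic wave that never breaks returns exactly to its initial shape after one cycle of interaction. As a consequence, if $Z$ is piecewise strictly monotone with at most one turning point, every non-constant periodic wave breaks, whatever its amplitude. In Section 5 we show that this is sharp, by constructing a smooth law with two turning points which carries a real-analytic standing wave (Theorem \ref{T4}).

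\section{Modelling flow in tubes with a general wall law}
Throughout, a tube law is a function $P\in C^2(0,\infty)$ with $P'>0$. Put $c=\sqrt{AP'}$, so that $Z=Ac$, and let $\Phi$ be a primitive of $c/A$. In terms of
\[
w_\pm=u\pm\Phi(A),\qquad \lambda_\pm=u\pm c,\qquad D_\pm=\partial_t+\lambda_\pm\partial_x ,
\]
the system (\ref{model}) reads $D_\pm w_\pm=0$. The variable $z=w_+-w_-=2\Phi(A)$ ranges over an open interval $\J=(z_-,z_+)$, whose ends may be finite or infinite. We regard $A$, $c$ and $Z$ as functions of $z$ when convenient, but $Z'$ always means $dZ/dA$. Define
\begin{equation}\label{kappa}
W(z)=\sqrt Z,\qquad \kappa(z)=\frac{W'(z)}{W(z)}=\frac{Z'}{4c^2},\qquad k=2c\kappa=\frac{Z'}{2c}.
\end{equation}
Since $dA/dz=A/(2c)$, we have $\partial\lambda_\pm/\partial w_\pm=k$ and $\partial\lambda_\pm/\partial w_\mp=1-k$.

We call the data \emph{admissible} if $u_0,A_0\in C^1(\R)$, $A_0>0$, and $u_0$, $A_0$, $\Phi(A_0)$ are bounded. When $z_-$ is finite this allows $\inf A_0=0$. We write
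\[
s=u_0+\Phi(A_0),\qquad r=u_0-\Phi(A_0).
\]
A \emph{solution} on $[0,T)$ is a $C^1$ pair $(u,A)$ satisfying (\ref{model}), with $A>0$, such that $u$ and $c$ are bounded on $\R\times[0,t]$ for each $t<T$. It is \emph{global} if $T=\infty$. The reflection $(x,u)\to(-x,-u)$ replaces $s(x),r(x)$ by $-r(-x),-s(-x)$ and exchanges the two families; this is what we mean by symmetry.

We use the classical local theory \cite{Do52,HW52} in the following form. Two solutions with speeds bounded by $\Lambda$, whose data agree on $[-j,j]$, agree where $|x|+\Lambda t\le j$. Call admissible data \emph{regular} if $s',r'$ are bounded and $\inf A_0>0$. Regular data launch a solution which stays uniformly regular for a time depending only on the $C^1$ norm of the data and on $\inf A_0$.

If regular data have no global solution, then $|u_x|+|A_x|$ becomes unbounded in finite time. Otherwise the continuity equation would confine $A$ to a compact subset of $(0,\infty)$, and the solution could be continued. Meanwhile $u$ remains bounded. So does $A$ if $\sup s-\inf r<z_+$, which is automatic when $\Phi(\infty)=\infty$. In that case the absence of a global solution is wave breaking in the usual sense.

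Let $\psi_\pm(x,t)$ be the flows defined by $\partial_t\psi_\pm=\lambda_\pm(\psi_\pm,t)$ and $\psi_\pm(x,0)=x$. For each $t$ they are increasing $C^1$ diffeomorphisms of $\R$, and $w_+(\psi_+,t)=s(x)$, $w_-(\psi_-,t)=r(x)$. Following Lax \cite{Lax64}, we weight their Jacobians:
\[
G_\pm(x,t)=\sqrt{A/c}\,(\psi_\pm,t)\;\partial_x\psi_\pm>0 .
\]
The continuity equation gives $D_\pm A=-A\,\partial_xw_\mp$, and so $D_\pm\log\sqrt{A/c}=-(1-k)\partial_xw_\mp$. Also $\partial_t\log\partial_x\psi_\pm=k\,\partial_xw_\pm+(1-k)\partial_xw_\mp$. Adding, we get $\partial_t\log G_\pm=k\,\partial_xw_\pm$. As $k\sqrt{A/c}=2\kappa W$, this says
\begin{equation}\label{G}
\partial_tG_+=2\kappa W\,s'(x),\qquad \partial_tG_-=2\kappa W\,r'(x),
\end{equation}
with $\kappa W$ evaluated on the respective characteristic.

For the rest of this section the solution is global. For $x\le y$, the signed volume between the forward characteristic from $x$ and the backward characteristic from $y$ satisfies
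\begin{equation}\label{volume}
\frac{d}{dt}\int_{\psi_+(x,t)}^{\psi_-(y,t)}A\,d\xi=-Z\big|_{\psi_+(x,t)}-Z\big|_{\psi_-(y,t)}<0 .
\end{equation}
Hence the two curves meet at most once, and they do so transversally. Let $\Omega$ be the set of pairs $x\le y$ for which they meet, and let $(\xi(x,y),\theta(x,y))$ be the position and time of the meeting. The monotonicity of the flows and (\ref{volume}) give three facts.
\begin{itemize}
\item[(a)] $\Omega$ contains the diagonal and is relatively open in $\{x\le y\}$. If $(x,y)\in\Omega$ and $x\le x'\le y'\le y$, then $(x',y')\in\Omega$.
\item[(b)] Each point of $\R\times[0,\infty)$ is the meeting point of exactly one pair $(x,y)\in\Omega$, and there $z=s(x)-r(y)\in\J$.
\item[(c)] If $x<y$ and $(x,y)\notin\Omega$, then $\int_0^\infty Z\,dt<\infty$ along both curves.
\end{itemize}

The pair $(x,y)$ serves as a system of characteristic coordinates, a classical device (cf.\ \cite{Ko02}). Put $g(x,y)=G_+(x,\theta)$ and $f(x,y)=G_-(y,\theta)$; both are continuous and positive. The implicit function theorem, applied to $\psi_+(x,\theta)=\psi_-(y,\theta)$, gives
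\begin{equation}\label{theta}
\theta_x=-\frac{g}{2W},\qquad\theta_y=\frac{f}{2W},\qquad \xi_x=\lambda_-\theta_x,\qquad\xi_y=\lambda_+\theta_y .
\end{equation}
Then (\ref{G}) becomes the linear system
\begin{equation}\label{linear}
g_y=s'(x)\,\kappa f,\qquad f_x=-r'(y)\,\kappa g,\qquad \kappa=\kappa(s(x)-r(y)).
\end{equation}

We shall test (\ref{linear}) against solutions of the adjoint system. This amounts to using entropies with Goursat data, a tool familiar from compensated compactness \cite{Se86}. Let $R$ be a compact rectangle in the $(\sigma,\rho)$ plane on which $\sigma-\rho\in\J$. Given $(\sigma_0,\rho_0)\in R$, a continuous function $\zeta$ and a constant $\nu_0$, consider
\begin{equation}\label{adjoint}
\begin{aligned}
\mu(\sigma,\rho)&=\zeta(\rho)+\int_{\sigma_0}^{\sigma}\kappa(\sigma'-\rho)\,\nu(\sigma',\rho)\,d\sigma',\\
\nu(\sigma,\rho)&=\nu_0+\int_{\rho}^{\rho_0}\kappa(\sigma-\rho')\,\mu(\sigma,\rho')\,d\rho' .
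\end{aligned}
\end{equation}
The $n$th term of the Neumann series is $O\big(C^n/(\lfloor n/2\rfloor!)^2\big)$, so the series converges uniformly to a continuous solution. This solution satisfies $\mu_\sigma=\kappa\nu$ and $\nu_\rho=-\kappa\mu$. Evaluating $\mu,\nu$ at $(s(x),r(y))$ and using (\ref{linear}), we find
\[
\partial_x(\mu f)=\kappa\,(s'\nu f-r'\mu g)=\partial_y(\nu g).
\]
Therefore, on any rectangle $[x_1,x_2]\times[y_1,y_2]\subset\Omega$ which $(s,r)$ maps into $R$,
\begin{equation}\label{identity}
\int_{y_1}^{y_2}\big[\mu f\big]_{x=x_1}^{x=x_2}\,dy=\int_{x_1}^{x_2}\big[\nu g\big]_{y=y_1}^{y=y_2}\,dx .
\end{equation}

\section{Solutions when $Z$ is increasing}
In this section we find the laws for which global existence is equivalent to
\begin{equation}\label{criterion}
s'(x)\ge0\quad\mbox{and}\quad r'(x)\ge0\qquad\mbox{for all }x\in\R .
\end{equation}
Assume first that $Z$ is strictly increasing. Then $\kappa\ge0$, although $\kappa$ may vanish, even on a set of positive measure.

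We begin with the necessity of (\ref{criterion}). Suppose that admissible data violating it have a global solution. By symmetry we may assume $s'<0$ on an interval $[x_0,x_3]$. Fix $x_0<x_1<x_2<x_3$.

Any backward characteristic which enters this compressive band passes through all of it. To see this, let $(x,y)\in\Omega$ with $x\in[x_0,x_3]$, and suppose $(x_0,y)\notin\Omega$. For all $t>\theta(x,y)$ the curve $\psi_-(y,\cdot)$ then lies between $\psi_+(x_0,\cdot)$ and $\psi_+(x,\cdot)$, where $w_+\ge s(x)$. So $Z\ge W(s(x)-r(y))^2>0$ along it, contrary to (c).

In particular $(x_0,x_3)\in\Omega$. Let $y_*=\sup\{y:(x_0,y)\in\Omega\}\in(x_3,\infty]$. Then $[x_0,x_3]\times[x_3,y_*)\subset\Omega$. Every point of the curve $\psi_+(x_1,\cdot)$ has coordinate $y<y_*$, and therefore
\begin{equation}\label{infinite}
\theta(x_1,y)\to\infty\qquad\mbox{as }y\uparrow y_* .
\end{equation}
Let $[\rho_1,\rho_0]$ be the closure of the bounded set $r([x_3,y_*))$, and let $R=[s(x_2),s(x_1)]\times[\rho_1,\rho_0]$. Applying (b) on the two outer characteristics of the band, we obtain
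\[
z_-\le s(x_3)-\rho<\sigma-\rho<s(x_0)-\rho\le z_+\qquad\mbox{for }(\sigma,\rho)\in R .
\]
Thus $\sigma-\rho\in\J$ on the whole compact rectangle $R$. This is the step which replaces the density estimates of \cite{CPZ17}.

Now solve (\ref{adjoint}) on $R$ with $\sigma_0=s(x_2)$, $\zeta=0$ and $\nu_0=1$. All terms of the Neumann series are nonnegative, so $\nu\ge1$, and consequently
\[
\mu(s(x_2),\rho)=0,\qquad \mu(s(x_1),\rho)\ge\log\frac{W(s(x_1)-\rho)}{W(s(x_2)-\rho)}>0 .
\]
By compactness, $2W\mu\ge\delta_0>0$ on the side $\sigma=s(x_1)$. We apply (\ref{identity}) on $[x_1,x_2]\times[x_3,y]$, and use $f=2W\theta_y$ and $\nu g>0$. The result is
\[
\delta_0\,\big(\theta(x_1,y)-\theta(x_1,x_3)\big)\le\int_{x_3}^{y}(\mu f)(x_1,\eta)\,d\eta\le\int_{x_1}^{x_2}(\nu g)(x,x_3)\,dx .
\]
The right-hand side does not depend on $y$, which contradicts (\ref{infinite}).

The sufficiency of (\ref{criterion}) follows known lines \cite{Li87,Ch17}; we give the argument in the generality needed here. Take regular data first, and put $q_\pm=A^{-1}\partial_xw_\pm$. Along the characteristics $q_+=s'/(WG_+)$ and $q_-=r'/(WG_-)$, so $q_\pm\ge0$. From (\ref{G}) and $D_\pm z=-2Zq_\mp$ we get
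\[
D_\pm q_\pm=2\kappa Zq_\pm\,(q_\mp-q_\pm).
\]
Let $Q$ be an upper bound for $q_\pm$ at $t=0$, and let $F(t)=\sup_x\max(q_+-Q,\,q_--Q,\,0)$. On a compact interval of existence we have $0\le2\kappa Zq_\pm\le C$, and so
\[
D_\pm(q_\pm-Q)+2\kappa Zq_\pm\,(q_\pm-Q)\le CF .
\]
This gives $F(t)\le C\int_0^tF$, whence $F=0$. Now $(\partial_t+u\partial_x)A^{-1}=\frac12(q_++q_-)$ lies in $[0,Q]$, so that
\[
\big((\inf A_0)^{-1}+Qt\big)^{-1}\le A\le\sup A_0,\qquad 0\le\partial_xw_\pm\le Q\sup A_0 .
\]
By the local theory the solution is global.

For general admissible data, compose $(u_0,A_0)$ with a nondecreasing $C^1$ function which is the identity on $[-j,j]$ and is constant on each side outside $[-j-1,j+1]$. The new data are regular and satisfy (\ref{criterion}). Their global solutions have $u$ and $A$ bounded independently of $j$, and the same is true of $c$. Indeed, if $z_-=-\infty$, the inequality $z\ge\inf s-\sup r$ keeps $A$ away from zero. If $z_-$ is finite, the monotonicity of $Z$ gives
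\[
c(A)\le2\int_A^{2A}\frac{Z(a)}{a^2}\,da\le2\Phi(2\sup A_0)-z_- .
\]
The speeds thus have a common bound $\Lambda$. The solutions agree on the triangles $|x|+\Lambda t\le j$, and they fit together into a global solution with the given data.

Finally, suppose that $Z$ is not strictly increasing. Then $Z'\le0$ on some interval. Choose regular data with $A_0$ in that interval, $r$ constant, and $s$ nonincreasing and not constant. Since $k\le0$, the speed $\lambda_+(s(x),r)$ is nondecreasing in $x$. Hence
\begin{equation}\label{simple}
w_+\big(x+t\lambda_+(s(x),r),\,t\big)=s(x),\qquad w_-=r
\end{equation}
defines a global solution which violates (\ref{criterion}). We have proved the following.

\begin{theorem}\label{T1}
If $Z$ is strictly increasing, admissible data have a global solution if and only if they satisfy (\ref{criterion}). For every other tube law this equivalence fails, even among regular data.
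\end{theorem}

\noindent
\underline{Example:} For $P=KA^n$, with $K>0$ and $0<n\le2$, the same idea bounds the breaking time by local quantities. Take $\Phi=2c/n$. Then $z_-=0$, $k=(n+2)/4$, and $2\kappa W=k\sqrt{A/c}$ is proportional to $z^{(2-n)/(2n)}$. Suppose that $s'(x_1)<0$ and that $s$ is nonincreasing on $[x_1,x_2]$. Put
\[
z_1=s(x_1)-r(x_1),\qquad\delta=\min\Big\{s(x_1)-s(x_2),\ \min_{[x_1,x_2]}(s-r)\Big\}>0 .
\]
Consider a point of $\psi_+(x_1,\cdot)$ reached by the backward characteristic from $y$. If $y\le x_2$, then $z\ge s(y)-r(y)$ there. If $y>x_2$, that characteristic has already crossed $\psi_+(x_2,\cdot)$, so $r(y)<s(x_2)$. In both cases $z\ge\delta$. By (\ref{G}) and the positivity of $G_+$, a solution on $[0,T)$ must have
\begin{equation}\label{lifespan}
T\le\frac{4}{(n+2)\,|s'(x_1)|}\Big(\frac{z_1}{\delta}\Big)^{\frac{2-n}{2n}} .
\end{equation}
No rarefaction outside $[x_1,x_2]$, however strong, can postpone breaking beyond this time. For $n=2$ the bound is $1/|s'(x_1)|$, and minimising over $x_1$ and over both families gives the breaking time of \cite{Ly12}.

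\section{Solutions when $Z$ is arbitrary}
We now drop all assumptions on $Z$, and consider localised pulses and periodic waves. In both cases we need to know which characteristics meet. For a global solution with admissible data, put
\[
Y(x)=\sup\{y:(x,y)\in\Omega\},\qquad X(y)=\inf\{x:(x,y)\in\Omega\}.
\]
By (a), both functions are nondecreasing, $Y(x)>x$, and $Y$ is left-continuous. For $x\le y$, the conditions $(x,y)\in\Omega$, $y<Y(x)$ and $x>X(y)$ are equivalent. Let
\[
I=\{x:Y(x)<\infty\},\qquad I'=\{y:X(y)>-\infty\},
\]
and suppose that $I$ is not empty. Then $I$ is an interval unbounded to the left, and $I'$ is an interval unbounded to the right.

For $x\in I$, the value of $z$ along $\psi_+(x,\cdot)$ tends to $e(x)=s(x)-r(Y(x))$ as $t\to\infty$. By (c) this limit cannot lie in $\J$, so $e(x)\in\{z_-,z_+\}$. Likewise $\tilde e(y)=s(X(y))-r(y)\in\{z_-,z_+\}$ for $y\in I'$.

If $Y$ jumps at an interior point $x$ of $I$, then $X(y)=x$ for $Y(x)<y<Y(x+)$. On that interval the continuous function $r$ takes at most two values, so it is constant. It follows that $r\circ Y$ is continuous on $I$, and hence that $e$ is constant. By symmetry $\tilde e$ is constant on $I'$. The two constants agree: if $x\in I$, $y=Y(x)$ and $x'=X(y)$, then $x'\ge x$ and $(x',y)\notin\Omega$, so $Y(x')=y$ and $\tilde e(y)=e(x')$.

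Suppose that the common value is $z_-$. For $x\in I$ and $x<x'<y<Y(x)$ we have $s(x')-r(y)>z_-$ by (a) and (b). Letting $y\uparrow Y(x)$ gives $s(x')\ge s(x)$. Thus $s$ is nondecreasing on $I$, and by symmetry $r$ is nondecreasing on $I'$. If the common value is $z_+$, both are nonincreasing instead. In either case the limits $s(-\infty)$ and $r(+\infty)$ exist. Since $Y(x)\in I'$, every $x\in I$ satisfies one of
\begin{equation}\label{trapped}
\begin{aligned}
s(-\infty)-r(+\infty)&\le s(x)-r(+\infty)\le z_-,\\
s(-\infty)-r(+\infty)&\ge s(x)-r(+\infty)\ge z_+ .
\end{aligned}
\end{equation}

We apply this first to \emph{localised} data, meaning admissible data which tend to the same state $(\bar u,\bar A)$ as $x\to\pm\infty$. No rate is assumed. We allow $\bar A=0$ when $z_-$ is finite, so that $H^1$ data with $A_0>0$, as in \cite{Ly12}, are included. The limits $\bar s,\bar r$ of $s,r$ satisfy $z_-\le\bar s-\bar r<z_+$. For a global solution, (\ref{trapped}) therefore forces $s=\bar s$ on $I$.

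Suppose that $s(x_0)\ne\bar s$ for some $x_0$, and let $U$ be the open interval with ends $\bar s$ and $s(x_0)$. As $Y(x_0)=\infty$, the number $s(x_0)-\bar r$ lies in the closure of $\J$. Hence $\sigma-\bar r\in\J$ for $\sigma\in U$. If $s(x)\in U$, then $Y(x)=\infty$, so $w_-\to\bar r$ along $\psi_+(x,\cdot)$ and
\[
\psi_+(x,t)/t\to\lambda_+(s(x),\bar r)\qquad\mbox{as }t\to\infty .
\]
Given any $\sigma_1,\sigma_2\in U$, there are $x<x_0<x'$ with $s(x)=\sigma_1$ and $s(x')=\sigma_2$. The flow preserves order, so $\lambda_+(\sigma_1,\bar r)\le\lambda_+(\sigma_2,\bar r)$. Thus $\lambda_+(\cdot,\bar r)$ is constant on $U$, and by (\ref{kappa}) $Z$ is constant on an interval. The same conclusion holds if $r$ is not constant.

Conversely, if $Z$ is constant on an interval, (\ref{simple}) yields localised pulses which travel without change of shape. This establishes our second result.

\begin{theorem}\label{T2}
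A tube law admits a global solution with non-constant localised data if and only if $Z$ is constant on some interval.
\end{theorem}

Next let the data have period $\ell$, and suppose that the solution is global. By uniqueness it is $\ell$-periodic in space. If $I$ were not empty, the periodic functions $s$ and $r$ would have limits at infinity and so would be constant, and (\ref{trapped}) would contradict $s-r\in\J$. Hence $\Omega=\{x\le y\}$. The functions $f$ and $g$ are invariant under $(x,y)\to(x+\ell,y+\ell)$.

By (\ref{linear}), the change in $g$ while a forward characteristic crosses one period of the backward wave is
\[
g(x,y+\ell)-g(x,y)=s'(x)\Delta(x,y),
\]
where
\[
\Delta(x,y)=\int_y^{y+\ell}\kappa(s(x)-r(\eta))\,f(x,\eta)\,d\eta .
\]
The main observation is that $\Delta$ depends on $x$ only through $s(x)$. Indeed, let $x_1<x_2\le y$ with $s(x_1)=s(x_2)$. Solve (\ref{adjoint}) on $R=s(\R)\times r(\R)$ with
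\[
\sigma_0=s(x_1),\qquad\rho_0=r(y),\qquad\zeta(\rho)=\kappa(\sigma_0-\rho),\qquad\nu_0=0 .
\]
Then $\nu=0$ on both horizontal sides of $[x_1,x_2]\times[y,y+\ell]$, and $\mu=\kappa$ on both vertical sides. So (\ref{identity}) reads $\Delta(x_1,y)=\Delta(x_2,y)$.

In particular $\Delta(x,y+\ell)=\Delta(x-\ell,y)=\Delta(x,y)$. Every cycle of interaction therefore changes $g$ by exactly the same amount:
\begin{equation}\label{growth}
g(x,y+n\ell)=g(x,y)+n\,s'(x)\Delta(x,y),\qquad n=0,1,2,\dots
\end{equation}
This is the counterpart, for an arbitrary law, of the relation $\partial_x\psi_+=1+ts'(x)$ on which \cite{Ly12} rests.

Since $g>0$, (\ref{growth}) gives $s'\Delta\ge0$. Fix $y$ and write $\Delta(x,y)=H(s(x))$. The function $H$ is continuous on $s(\R)$, because $s$ maps the compact interval $[y-\ell,y]$ onto that set. If $\mathcal H$ is a primitive of $H$, then $\mathcal H\circ s$ is both periodic and nondecreasing, and so it is constant. We conclude that
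\begin{equation}\label{zero}
s'\Delta\equiv0,\qquad\mbox{and }\ \Delta\equiv0\ \mbox{ if $s$ is not constant.}
\end{equation}

Thus $g(x,y+\ell)=g(x,y)$. By symmetry $f(x-\ell,y)=f(x,y)$, that is, $f(x,y+\ell)=f(x,y)$. According to (\ref{theta}), the gradients of $\xi$ and $\theta$ are then unchanged by $y\to y+\ell$. This substitution therefore adds a constant vector $(L,\tau)$ to $(\xi,\theta)$, where $\tau=\theta(0,\ell)>0$. It does not change $s(x)$ or $r(y)$, so by (b)
\begin{equation}\label{recur}
(u,A)(x+L,\,t+\tau)=(u,A)(x,t)\qquad\mbox{for all }x\in\R,\ t\ge0 .
\end{equation}
Conversely, a solution which at some positive time is a translate of its data can be continued indefinitely by repetition.

Relation (\ref{zero}) also restricts the law. Write $s(\R)=[s_{\min},s_{\max}]$ and $r(\R)=[r_{\min},r_{\max}]$. The states which the data can produce have $z$ in the \emph{attainable range}
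\[
\mathcal K=[s_{\min}-r_{\max},\ s_{\max}-r_{\min}]\cap\J .
\]
Suppose that the global solution is not constant, and that $Z$ is not constant on any subinterval of $\mathcal K$. By symmetry we may assume that $s$ is not constant, so $\Delta\equiv0$. If $r$ were constant, this would give $\kappa(s(x)-r)=0$ for all $x$, which we have excluded. So $r$ is not constant either.

Choose $x$ with $s(x)=s_{\max}$. Since $f>0$ and $\Delta(x,y)=0$, the function $\kappa$ takes both signs in
\[
(s_{\max}-r_{\max},\ s_{\max}-r_{\min}).
\]
The symmetric form of (\ref{zero}) is $\int_{x-\ell}^x\kappa(s(\eta)-r(y))\,g(\eta,y)\,d\eta=0$ for all $x\le y$. Choosing $r(y)=r_{\max}$, we see that $\kappa$ also takes both signs in
\[
(s_{\min}-r_{\max},\ s_{\max}-r_{\max}).
\]
These two intervals are disjoint. Hence $Z'$ \emph{changes sign twice} in $\mathcal K$, in the sense that it has alternating nonzero signs at three points of $\mathcal K$. We have arrived at the principal result.

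\begin{theorem}\label{T3}
Let $P$ be any tube law, and let $(u_0,A_0)$ be $C^1$ data of period $\ell$ with $A_0>0$.

(i) The solution is global if and only if it exists up to a time $\tau$ at which $\psi_+(0,\tau)=\psi_-(\ell,\tau)$, and at that time is a translate of its data. In that case it satisfies (\ref{recur}).

(ii) If the data are not constant and the solution is global, then either $Z$ is constant on a subinterval of $\mathcal K$, or $Z'$ changes sign twice in $\mathcal K$.

In particular, suppose that $Z$ is strictly monotone, or strictly monotone on each side of a single point. Then for all non-constant periodic data $|u_x|+|A_x|$ becomes unbounded in finite time.
\end{theorem}

\noindent
\underline{Example:} Collapsible vessels are often described by $P=K(A^m-A^{-n})$ with $K,m,n>0$. Here $Z^2=K(mA^{m+2}+nA^{2-n})$ and $\Phi(\infty)=\infty$. For $n\le2$, Theorem \ref{T1} applies and (\ref{criterion}) decides breaking. For $n>2$, $Z$ has a single turning point and that criterion is false. Nevertheless every non-constant periodic wave breaks, and so does every non-constant regular localised pulse.

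\medskip
\textbf{\textit{Remark}}
Only the values of $Z$ on $\mathcal K$ enter Theorem \ref{T3}. So if $Z'\ne0$ in a punctured neighbourhood of $\bar A>0$, all non-constant periodic data uniformly close to $(\bar u,\bar A)$ break. This gives the qualitative conclusion of \cite{KM80} with no smallness of the derivatives, even when $Z'$ vanishes to infinite order at $\bar A$.

\section{Solutions that never break}
We now show that two changes of sign can sustain a smooth periodic wave. The law is suggested by the Darboux transformation behind the potentials of von Neumann and Wigner \cite{NW29}. The use of special laws to make the hodograph equations solvable is an old idea, see e.g.\ \cite{SV82}, and shock-free periodic solutions for other special laws appear in \cite{Gr75,GR91,GP93,Pe99}. What we need is a smooth law with exactly two turning points, and we verify the construction directly.

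For $|z|\le9/2$ put
\[
M=500+z-\sin z,\qquad N=500+z+\sin z,
\]
and define
\begin{equation}\label{law}
W(z)=\frac MN,\qquad \frac1{A(z)}=3-\int_0^z\frac{dz'}{2W(z')^2}.
\end{equation}
Since $W^2>0.98$, the function $A(z)$ is positive, increasing and analytic. On its range we set $Z=W^2$ and $P'=Z^2/A^3$. Then $dz/dA=2Z/A^2=2c/A$, so $z=2\Phi(A)$ for a suitable choice of the primitive $\Phi$. Moreover
\[
\kappa=\frac{1-\cos z}{M}-\frac{1+\cos z}{N}=-\frac{2h(z)}{MN},\qquad h(z)=(500+z)\cos z-\sin z .
\]
As $h'=-(500+z)\sin z$, the function $h$ is strictly monotone between consecutive points of the list $-9/2,-\pi,0,\pi,9/2$. It is positive at $0$, and negative at the other four points because $\cos(9/2)<-1/5$. So $\kappa$ has exactly two zeros, both simple, and is positive at $z=\pm9/2$. We may therefore extend $Z$ to a positive $C^\infty$ function on $(0,\infty)$ with no further critical points, equal to $A^2$ for small and for large $A$. This defines $P$ up to a constant.

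To solve (\ref{linear}) for this law, introduce
\[
U_1=\frac{1+e^{-iz}}{N},\qquad U_2=\frac{1-e^{-iz}}{M},\qquad\Psi=U_2-U_1,\qquad\Theta=-U_1-U_2 .
\]
We have $U_1'=\kappa U_1+\frac i2\Psi$ and $U_2'=-\kappa U_2-\frac i2\Psi$. Indeed, after multiplication by $MN$ and use of $N-M=2\sin z$, these reduce to the elementary identities
\begin{align*}
(1+e^{-iz})(1-\cos z)&=-i(1-e^{-iz})\sin z,\\
(1-e^{-iz})(1+\cos z)&=i(1+e^{-iz})\sin z .
\end{align*}
It follows that
\begin{equation}\label{ode}
\re\Psi=\kappa,\qquad\Theta'=\kappa\Psi,\qquad\Psi'+i\Psi=\kappa\Theta .
\end{equation}

Next let
\[
S(\alpha)=2\sin\alpha,\qquad\omega(\alpha)=1-\varepsilon\cos2\alpha,\qquad\varepsilon=J_0(2)/J_2(2),
\]
where $J_n$ denotes the Bessel function. The alternating series $J_n(2)=\sum_{j\ge0}(-1)^j/(j!\,(j+n)!)$ show that $0<J_0(2)<1/4$ and $J_2(2)>1/3$. Hence $0<\varepsilon<3/4$ and $\omega>1/4$. By Bessel's integral,
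\[
\int_0^{2\pi}\omega\,e^{-iS}\,d\alpha=2\pi\big(J_0(2)-\varepsilon J_2(2)\big)=0 .
\]
Thus $E(\alpha)=e^{iS(\alpha)}\int_0^\alpha\omega\,e^{-iS}\,d\alpha'$ has period $2\pi$. It satisfies $|E|\le2\pi$ and $E'=\omega+iS'E$.

We label the characteristics by $(\alpha,\beta)\in\R^2$, and take $w_+=S(\alpha)$ and $w_-=-S(\beta)$. Then $z=S(\alpha)+S(\beta)$ lies in $[-4,4]$. Define
\begin{equation}\label{explicit}
\begin{aligned}
g(\alpha,\beta)&=\omega(\alpha)+S'(\alpha)\re\big[\Theta(z)E(\alpha)+\Psi(z)E(\beta)\big],\\
f(\alpha,\beta)&=g(\beta,\alpha).
\end{aligned}
\end{equation}
Since $|\Psi|,|\Theta|\le4/495$, the second term of $g$ has modulus at most $32\pi/495<1/4$. So $f$ and $g$ are positive. Using (\ref{ode}) we compute
\begin{align*}
g_\beta&=S'(\alpha)\re\big[S'(\beta)\Theta'E(\alpha)+S'(\beta)(\Psi'+i\Psi)E(\beta)+\Psi\,\omega(\beta)\big]\\
&=S'(\alpha)\,\kappa f .
\end{align*}
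Exchanging $\alpha$ and $\beta$ gives $f_\alpha=S'(\beta)\kappa g$. These are the equations (\ref{linear}).

To return to physical variables, we define $\xi$ and $\theta$ by (\ref{theta}), with $(\alpha,\beta)$ in place of $(x,y)$ and with $\xi(0,0)=\theta(0,0)=0$. The equations for $\theta$ are compatible, since both mixed derivatives equal
\[
-\kappa\big(S'(\alpha)\theta_\beta+S'(\beta)\theta_\alpha\big).
\]
So are those for $\xi$, since $k=2c\kappa$ gives
\[
\partial_\alpha(\lambda_+\theta_\beta)-\partial_\beta(\lambda_-\theta_\alpha)=2c\,\theta_{\alpha\beta}+k\big(S'(\alpha)\theta_\beta+S'(\beta)\theta_\alpha\big)=0 .
\]
The analytic map $(\alpha,\beta)\mapsto(\xi,\theta)$ has Jacobian $fg/(2A)>0$. Its differential is doubly periodic, and so has a uniformly bounded inverse. By Hadamard's global inverse theorem, a $C^1$ map of $\R^2$ with this property is a diffeomorphism onto $\R^2$. Hence $w_\pm$ are analytic functions of $(x,t)=(\xi,\theta)$ on the whole plane. They are constant along curves with $dx/dt=\lambda_\pm$, and so they solve (\ref{model}).

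Exchanging $\alpha$ and $\beta$ fixes $z$, reverses $u$, and exchanges $f$ with $g$. By (\ref{theta}), $\xi$ is therefore symmetric and $\theta$ is antisymmetric. As $\theta_\beta>0$, the line $t=0$ corresponds to $\alpha=\beta$, where $u=0$ and $z=4\sin\alpha$. The shift $\beta\to\beta+2\pi$ adds a constant vector $(L,\tau)$ to $(\xi,\theta)$, and so $\alpha\to\alpha+2\pi$ adds $(L,-\tau)$. Both $L$ and $\tau$ are nonzero, because the map is injective. The solution thus has period $2L$ in $x$ and period $2\tau$ in $t$. This proves that Theorem \ref{T3}(ii) is sharp.

\begin{theorem}\label{T4}
There is a $C^\infty$ tube law, with $P'(A)=A$ for all sufficiently small and all sufficiently large $A$, for which $Z'$ has exactly two zeros, both simple, and for which (\ref{model}) has a non-constant real-analytic solution periodic in both $x$ and $t$. This solution starts from rest.
\end{theorem}

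\section{Conclusion}
Wave breaking in the model (\ref{model}) is organised by the turning points of $Z=\sqrt{A^3P'}$. The sign criterion known for power laws holds exactly when $Z$ is strictly increasing. With one turning point the criterion fails, yet no non-constant localised or periodic wave stays smooth. With two turning points localised pulses still break, while a periodic wave may survive. It can do so only by repeating itself exactly after each cycle of interaction.

For the pistol-shot pulse discussed in \cite{Ly12}, this means that the formation of steep fronts does not depend on the quadratic law, or even on convexity. The law of Section 5 was designed to prove sharpness, and we do not suggest that it describes a real vessel. Our analysis concerns a uniform tube of positive cross-section without friction. Viscosity and taper destroy the constancy of the Riemann invariants along characteristics, and are not covered by these arguments.

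\end{document}
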